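\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:handles}}
\newtheorem*{introB}{Theorem \ref{thm:main}}
\newtheorem*{introC}{Proposition \ref{prop:AK}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\title{Doubles of Gluck twists: cancelling the 3-handles in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabai, Naylor and Schwartz state that a Gluck twist has standard double if the 2-knot is a union of two ribbon disks, one of undisking number one. We replace the geometric part of their proof by a single 4-dimensional handle cancellation, which works whenever one disk has two minima. We do not recover their theorem in full. We prove it when an explicit presentation is stably Andrews--Curtis trivial, in particular when the other disk has metabelian group, and we prove it in general after one stabilization. For twist-spun trefoils the presentation is that of Akbulut and Kirby. This points to a gap in the algebraic part of the original proof, which we have not been able to close.
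\end{abstract}

\maketitle

\section{Introduction}

Cutting out a neighbourhood of a 2-sphere $S\subset S^4$ and regluing it with a twist produces a homotopy 4-sphere $\Sigma_S$, the \emph{Gluck twist} of $S$ \cite{Glu62}. It is not known whether $\Sigma_S$ is always diffeomorphic to $S^4$. A weaker question concerns the product $W_S=\Sigma_S^\circ\times I$, where $\Sigma_S^\circ$ is $\Sigma_S$ minus an open ball. If $W_S$ is a 5-ball, then its boundary $\Sigma_{S\cs -S}$ is standard and $\Sigma_S^\circ$ embeds in $S^4$. The main theorem of Gabai, Naylor and Schwartz \cite[Theorem 4.3]{GNS} is the following statement.
\begin{itemize}
\item[$(*)$] \emph{If $S$ is a union of two ribbon disks, one of undisking number one, then $W_S\cong B^5$.}
\end{itemize}

Their proof has two parts. The geometric part removes the 3-handles of $W_S$ using a special diagram, a boundary-twisted Whitney disk and a series of slides. The algebraic part removes the other handles by Andrews--Curtis moves. Our aim was a simpler proof of $(*)$, and we achieve this for the geometric part only. \textbf{We do not prove $(*)$ at full strength}, and we believe that the algebraic part of the original proof is incomplete.

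A disk of undisking number one can be isotoped to have two minima (Lemma \ref{lem:twominima}). Any disk with two minima determines curves $\gamma_k=\mu\lambda^k$ in the complement of its boundary, where $\mu$ and $\lambda$ are the meridian and longitude of one minimum (Definition \ref{def:gamma}). The 3-handles can then be removed already in dimension four.

\begin{introA}
Let $S=D_1\cup D_2$, where $D_1$ is a ribbon disk with two minima. For every odd $k$, the manifold $\Sigma_S^\circ$ is obtained from the exterior $E(D_2)$ by attaching one 2-handle along $\gamma_k$.
\end{introA}

If $D_2$ is also ribbon, adding the relator $\gamma_k$ to its ribbon presentation gives a balanced presentation $\cP_k$ of the trivial group. The following is as much of $(*)$ as we can prove.

\begin{introB}
Let $S=D_1\cup D_2$ be a union of ribbon disks, where $D_1$ has undisking number one or, more generally, two minima.
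\begin{enumerate}
\item If $\cP_k$ is stably Andrews--Curtis trivial for some odd $k$, then $W_S\cong B^5$.
\item If $\pi_1E(D_2)$ is metabelian, then $W_S\cong B^5$.
\item In all cases, $W_S\mathbin{\natural}(S^2\times B^3)\cong S^2\times B^3$.
\end{enumerate}
\end{introB}

In particular, $(*)$ would follow from the stable Andrews--Curtis conjecture. As we explain in Remark \ref{rem:gap}, the proof in \cite{GNS} also arrives at $\cP_{\pm1}$, and then asserts that it is Andrews--Curtis trivial. That assertion contains a well-known open problem. Write
\[AK(n)=\langle x,y\mid xyx=yxy,\ x^{n+1}=y^n\rangle\]
for the Akbulut--Kirby presentations \cite{AK85}. Their stable triviality is unknown for $n\geq 3$; see \cite{FM26}.

\begin{introC}
For $n\geq1$, the $n$-twist spun trefoil is a union of two ribbon disks of undisking number one for which $\cP_{-1}$ and $\cP_{1}$ are stably Andrews--Curtis equivalent to $AK(n)$ and $AK(n-1)$.
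\end{introC}

The ingredients of Theorem \ref{thm:handles} are not new. Nash and Stipsicz \cite[\S3]{NS12}, using a description of the Gluck twist that they credit to Gompf, observed that no 1-handles are needed when one hemisphere has a single band. Splitting the twist into two polar caps and a Dehn filling of an annulus is Iwase's idea \cite{Iwa88}, in the form given by Naylor and Schwartz \cite{NaySch22}. What we add is the explicit attaching curve and its consequences. The presentations $AK(n)$ were connected with the square knot by Gompf, Scharlemann and Thompson \cite{GST10}.

\subsection*{Organization} Section \ref{sec:disks} sets up Gluck twists, ribbon disks and the curves $\gamma_k$. Section \ref{sec:5d} collects the facts we need about 5-dimensional handlebodies. The two theorems are proved in Section \ref{sec:main}. Section \ref{sec:apps} treats examples, compares our argument with the original one, and poses the remaining question. Numbered references to \cite{GNS} are to the arXiv version, which is the only one we have checked.

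\section{Gluck twists and ribbon disks}\label{sec:disks}

\subsection{Gluck twists}

All manifolds are smooth and orientable. Let $N\cong S^2\times D^2$ be a tubular neighbourhood of a 2-sphere $S\subset S^4$. Define $\tau(x,\theta)=(r_\theta(x),\theta)$ on $\partial N$, where $r_\theta$ rotates $S^2$ through the angle $\theta$ about its poles. For $k\in\mathbb Z$, put
\[\Sigma_k=(S^4-\operatorname{int}N)\cup_{\tau^k}N.\]
The \bit{Gluck twist} is $\Sigma_S=\Sigma_1$. It does not depend on the identification of $N$ with $S^2\times D^2$ \cite{Glu62}. Since $\pi_1SO(3)=\mathbb Z/2$, the map $\tau^2$ is isotopic to the identity. Hence $\Sigma_k\cong\Sigma_S$ for odd $k$, and $\Sigma_k\cong S^4$ for even $k$.

\subsection{Ribbon disks and their exteriors}

A \bit{ribbon disk} $D\subset B^4$ is a properly embedded disk on which the radial height function has only minima and saddles. It is described by a \bit{diagram}: an unlink in $S^3$ with one component for each minimum, together with one band for each saddle. The choice of spanning disks for the unlink does not affect $D$ \cite{Liv82}, and the saddles may be placed at heights in any order.

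If $D$ has $n$ minima, its exterior $E(D)$ has a handle decomposition with a 0-handle, a 1-handle for each minimum and a 2-handle for each saddle \cite[\S6.2]{GS99}. This gives the \bit{ribbon presentation}
\[\pi_1E(D)=\langle x_1,\dots,x_n\mid \phi_1,\dots,\phi_{n-1}\rangle.\]
Each $x_i$ is a meridian. A band joining the $i$th and $j$th components contributes a relator of the form $x_j^{-1}wx_iw^{-1}$. Since $D$ is a disk, the bands join the components in a tree.

\subsection{Band passes}

A diagram is \bit{trivial} if it is isotopic to a planar row of round circles with consecutive circles joined by straight bands. The spanning disks and bands of such a diagram form an embedded disk in $S^3$. A \bit{band pass} moves an arc of the unlink through a band. Following \cite{GNS}, the \bit{undisking number} of $D$ is the smallest number of band passes that make some diagram of $D$ trivial.

The next fact appears within the proof of \cite[Lemma 2.17]{GNS}. We give a direct argument.

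\begin{lemma}\label{lem:twominima}
A ribbon disk of undisking number one is isotopic to one with two minima and one saddle.
\end{lemma}

\begin{proof}
Let $\cD$ be a diagram of the disk that one band pass turns into a trivial diagram $\cD_0$. Thus $\cD$ is obtained from $\cD_0$ by dragging an arc of the unlink through a band $\beta$. Let $U_*$ be a small circle around $\beta$, and join it to the arc by a band $b$ that follows the drag. The diagram $\cD_0\cup U_*\cup b$ describes the same disk as $\cD$. Indeed, if the saddle $b$ is placed below the other saddles, it cancels the minimum $U_*$ and leaves $\cD$.

Now place $b$ above the other saddles, and place the minimum $U_*$ below everything else. The spanning disks and bands of $\cD_0$ form an embedded disk $F\subset S^3$, which misses the small circle $U_*$. So the minima and saddles of $\cD_0$ can be brought to one level, where they fill out $F$, and then replaced by a single minimum. Two minima and the saddle $b$ remain.
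\end{proof}

\subsection{Curves on a punctured torus}

Let $D_1$ be a ribbon disk with boundary $K$, given by a two-component unlink $U_1\cup U_2$ and a band $b$.

\begin{definition}\label{def:gamma}
Let $T$ be the boundary of a thin tubular neighbourhood of $U_1$. Remove a small disk from $T$ where $b$ crosses it, to get a punctured torus $\Theta\subset S^3-K$. Let $\mu,\lambda\subset\Theta$ be a meridian and a Seifert longitude of $U_1$, crossing once at the base point. For $k\in\mathbb Z$, let $\gamma_k\subset\Theta$ be the simple closed curve representing $\mu\lambda^k$.
\end{definition}

The curve $\mu$ is a meridian of $K$, and $\lambda$ has linking number zero with $K$. If $D_2$ is a second ribbon disk for $K$, with ribbon presentation $\langle x_1,\dots,x_n\mid\phi_1,\dots,\phi_{n-1}\rangle$, we set
\[\cP_k=\langle x_1,\dots,x_n\mid\phi_1,\dots,\phi_{n-1},\ \gamma_k\rangle.\]

\section{Five-dimensional handlebodies}\label{sec:5d}

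The \bit{Andrews--Curtis moves} on a presentation invert a relator, conjugate it, or multiply it by another relator. The \bit{stable} moves also allow a change of basis in the free group, and the addition or removal of a new generator together with the relator that kills it. A presentation is \bit{(stably) Andrews--Curtis trivial} if these moves take it to $\langle x_1,\dots,x_n\mid x_1,\dots,x_n\rangle$. Up to Andrews--Curtis moves, $\cP_k$ depends only on the conjugacy class of $\gamma_k$ in $\pi_1E(D_2)$.

\begin{lemma}[Andrews--Curtis \cite{AC65}]\label{lem:AC}
Let $W$ be a 5-manifold built from a 0-handle, 1-handles and 2-handles. If the associated presentation is stably Andrews--Curtis trivial, then $W\cong B^5$.
\end{lemma}

\begin{proof}
The attaching circles of the 2-handles lie in a 4-manifold, where homotopic links are isotopic. So the moves are realized by handle slides and by births and deaths of cancelling pairs. Once the relators equal the generators, each attaching circle can be isotoped to run once over its own 1-handle and over no other. The handles then cancel, whatever the framings.
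\end{proof}

The next lemma is the usual reason that ribbon 2-knots have standard Gluck twists; compare \cite[Exercise 6.2.11(b)]{GS99}.

\begin{lemma}\label{lem:meridian}
Let $D$ be a ribbon disk, and let $\gamma$ be conjugate to a meridian in $\pi_1E(D)$. Adding the relator $\gamma$ to the ribbon presentation gives an Andrews--Curtis trivial presentation.
\end{lemma}

\begin{proof}
Modulo the relators $\phi_j$, the word $\gamma$ is conjugate to $x_1^{\pm1}$. So Andrews--Curtis moves replace it by $x_1$. Once $x_i$ is a relator, the relator $x_j^{-1}wx_iw^{-1}$ of a band joining $i$ to $j$ can be replaced by $x_j$. Repeat this outward along the tree of bands.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the handle cancellation. Here $D_2$ need not be ribbon.

\begin{theorem}\label{thm:handles}
Let $S=D_1\cup D_2$, where $D_1$ is a ribbon disk with two minima. For every odd $k$, the manifold $\Sigma_S^\circ$ is obtained from the exterior $E(D_2)$ by attaching one 2-handle along $\gamma_k$.
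\end{theorem}

\begin{proof}
Write $S^4=B\cup B'$, where $B$ is a sublevel ball containing the two minima of $D_1$ but not its saddle. Then $S\cap B$ consists of two trivial disks $\Delta_1,\Delta_2$ bounded by $U_1,U_2$, and $A=S\cap B'$ is an annulus. Identify $N$ with $S^2\times D^2$ so that $\Delta_1$ and $\Delta_2$ are polar caps and $N\cap B'=A\times D^2$. The map $\tau$ respects this splitting. Hence $\Sigma_S\cong\Sigma_k=B_k\cup B_k'$, where $B_k$ and $B_k'$ result from regluing inside $B$ and $B'$.

\medskip\noindent\textbf{Step 1: $B_k$ is a ball.} The exterior of $\Delta_1\cup\Delta_2$ in $B$ is a 4-ball with two 1-handles. Each $\Delta_i\times D^2$ is a 2-handle attached along $\{\text{pole}\}\times S^1$, and it cancels one of them. Since $\tau$ fixes these two circles, regluing changes only the framings, and the handles still cancel. Therefore
\[\Sigma_S^\circ\cong B_k'=E(A)\cup_{\tau^k}(A\times D^2),\]
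where $E(A)$ is the exterior of $A$ in $B'$.

\medskip\noindent\textbf{Step 2: $A\times D^2$ is a 2-handle and a 3-handle.} This piece is the product of an interval with a solid torus. It is glued along $A\times S^1$, which is a collar of the torus $T=U_1\times S^1$ in $\partial E(A)$. The curve $U_1\times\{\mathrm{pt}\}$ bounds a parallel copy of $\Delta_1$, so it is the Seifert longitude. The meridian of the solid torus is thus glued to the slope $\mu\pm k\lambda$. Replacing $\tau^k$ by $\tau^{-k}$ if necessary, we take the sign to be $+$.

A Dehn filling consists of a 2-handle and a 3-handle, and the same holds after multiplying by an interval. So $B_k'=E(A)\cup h\cup h^3$, where the 2-handle $h$ is attached along $\gamma_k\subset T$. The attaching sphere of the 3-handle $h^3$ is $T$ compressed along $h$.

\medskip\noindent\textbf{Step 3: the 3-handle cancels the saddle.} Push the core $\alpha$ of the band $b$ from the level of the saddle down to $\partial B$. It sweeps out a disk $\delta\subset B'$ whose boundary is the union of $\alpha\subset\partial B$ and a spanning arc of $A$. Deleting a neighbourhood of $\delta$ from $(B',A)$ removes the saddle and leaves a copy of $(B^4,D_2)$. Thus $E(A)=E(D_2)\cup h_b$, where $h_b$ is a 2-handle with cocore $\delta\cap E(A)$.

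The belt circle of $h_b$ follows $\alpha$ from $U_1$ to $U_2$ and returns through $A\times S^1$. It crosses $T$ exactly once, at the puncture of $\Theta$. Since $\gamma_k\subset\Theta$, the handle $h$ is attached to $E(D_2)$ away from $h_b$. The attaching sphere of $h^3$ therefore meets the belt circle of $h_b$ transversely in one point. Cancelling $h_b$ and $h^3$ leaves $E(D_2)\cup h$.
\end{proof}

\begin{remark}\label{rem:even}
For even $k$, the same proof shows that a 2-handle attached to $E(D_2)$ along $\gamma_k$, with the framing given by $\Theta$, produces $B^4$.
\end{remark}

We now pass to dimension five.

\begin{theorem}\label{thm:main}
Let $S=D_1\cup D_2$ be a union of ribbon disks, where $D_1$ has undisking number one or, more generally, two minima.
\begin{enumerate}
\item If $\cP_k$ is stably Andrews--Curtis trivial for some odd $k$, then $W_S\cong B^5$.
\item If $\pi_1E(D_2)$ is metabelian, then $W_S\cong B^5$.
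\item In all cases, $W_S\mathbin{\natural}(S^2\times B^3)\cong S^2\times B^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:twominima} we may assume that $D_1$ has two minima. By Theorem \ref{thm:handles}, $W_S$ is $E(D_2)\times I$ with a 2-handle attached along $\gamma_k$. This is a handlebody with presentation $\cP_k$, so (1) follows from Lemma \ref{lem:AC}.

For (2), let $G=\pi_1E(D_2)$. Its commutator subgroup $G'$ is abelian and contains $\lambda$, and $G/G'$ is generated by $\mu$. The map $a\mapsto\mu^{-1}a\mu a^{-1}$ is an endomorphism of $G'$ that commutes with conjugation by $\mu$. Its image is therefore normal in $G$. The quotient by this image is abelian, so the image is all of $G'$. Hence $\lambda=\mu^{-1}a\mu a^{-1}$ for some $a$, and $\gamma_1=a\mu a^{-1}$. Now apply Lemma \ref{lem:meridian} and (1).

For (3), attach a further 2-handle to $W_S$ along a copy of $\mu$, framed so that the result $V$ is spin. Since $\partial W_S$ is simply connected, this circle is isotopic to a trivial one, and $V\cong W_S\mathbin{\natural}(S^2\times B^3)$. On the other hand, we may attach the handle along $\mu$ before the one along $\gamma_k$. By Lemmas \ref{lem:meridian} and \ref{lem:AC}, it turns $E(D_2)\times I$ into $B^5$. So $V$ is a spin manifold obtained from $B^5$ by attaching one 2-handle, and hence $V\cong S^2\times B^3$.
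\end{proof}

\section{Applications and questions}\label{sec:apps}

Part (2) of Theorem \ref{thm:main} restricts neither the undisking number of $D_1$ nor the number of minima of $D_2$, so it answers part of \cite[Question 5.4]{GNS}. It applies whenever the group of $D_2$ is $\mathbb Z$ or $\langle t,a\mid tat^{-1}=a^2\rangle$. The latter is the group of the usual ribbon disks for the stevedore knot, two of which form the 2-twist spun trefoil.

For higher twists, the hypothesis in part (1) becomes an open problem.

\begin{proposition}\label{prop:AK}
For $n\geq1$, the $n$-twist spun trefoil is a union of two ribbon disks of undisking number one for which $\cP_{-1}$ and $\cP_{1}$ are stably Andrews--Curtis equivalent to $AK(n)$ and $AK(n-1)$.
\end{proposition}

\begin{proof}
Let $J\subset B^3$ be the knotted arc of the trefoil, drawn with three crossings that are met in the order
\[\text{under }1,\quad\text{over }2,\quad\text{under }3,\quad\text{over }1,\quad\text{under }2,\quad\text{over }3.\]
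Let $m$ and $q$ be the Wirtinger generators of the initial arc and of the overpass at crossing~1. Put $D_1=J\times I\subset B^3\times I$. Its boundary $K$ is the double of $J$. The group of $K$ is generated by $m$ and the two copies $q_1,q_2$ of $q$.

Lift the overpass at crossing 2 to $\partial B^3$ and cut it there. The resulting two-string tangle is trivial, since sliding the endpoints of $J$ along $\partial B^3$ removes crossings 1 and 3. Its double is an unlink $U_1\cup U_2$, and undoing the cut gives a band $b$. This is a diagram of $D_1$ with two minima. After a change of basis, its ribbon presentation is the two-bridge presentation
\[G=\langle m,q\mid mqm=qmq\rangle.\]

Let $U_1$ be the double of the initial string. If we also cut the overpass at crossing 1, we get a second band $\beta$, and $U_1$ is a small circle around $\beta$. Deleting $U_1$ and $b$ then leaves a trivial diagram. So $D_1$ has undisking number one, and $U_1$ is the circle $U_*$ in the proof of Lemma \ref{lem:twominima}.

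The initial string passes under crossing 1 and meets no other crossing. A parallel copy of it therefore represents $q^\epsilon$, where $\epsilon=\pm1$ depends on the handedness of $J$. The longitude of $U_1$ runs out along this copy and back along its mirror image. With suitable orientations,
\[\mu=m,\qquad \lambda=q_1^{\epsilon}q_2^{-\epsilon}.\]

Let $D_2$ be a second copy of $J\times I$, glued on after rotating one summand of $K$ through $n$ full turns. Then $D_1\cup D_2$ is the $n$-twist spun trefoil \cite{Zee65}. The map from the group of $K$ to $\pi_1E(D_2)=G$ is
\[m\mapsto m,\qquad q_1\mapsto q,\qquad q_2\mapsto m^nqm^{-n}.\]
Put $z=m^{-\epsilon}qm^{\epsilon}$. In the basis $m,z$, the relation of $G$ becomes $mzm=zmz$. Also $z=q^\epsilon mq^{-\epsilon}$ in $G$, so
\[\lambda\mapsto q^\epsilon m^nq^{-\epsilon}m^{-n}=z^nm^{-n}.\]
Thus $\gamma_{-1}$ maps to $m^{n+1}z^{-n}$, and $\gamma_1$ maps to a conjugate of $z^nm^{-(n-1)}$. These give $AK(n)$ and $AK(n-1)$.
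\end{proof}

\begin{remark}\label{rem:gap}
We now compare this with the proof of \cite[Theorem 4.3]{GNS}. The triangular diagram used there is the diagram $\cD_0\cup U_*\cup b$ of Lemma \ref{lem:twominima}, and their $U_1,b_1,b_2$ are our $U_*,b,\beta$. Their Whitney circle is the meridian $\mu$ of $U_*$. Their 2-handle $h_2$ is attached along the circle around $\beta$, which is $\lambda$.

In Step 2 of that proof, the Gluck handle is slid over $h_2$ to remove the intersection point created by a boundary twist. The slide must follow an arc in the Whitney disk, and this fixes the base paths: the new relator is $\mu\lambda^{\pm1}$. The later steps leave it unchanged, so the presentation that survives is $\cP_{\pm1}$.

This presentation is claimed to be Andrews--Curtis trivial. The argument writes one generator as the inverse of another times a product of the relators $\phi_j$, and then cancels. However, the $\phi_j$ only make the generators \emph{conjugate}, and a conjugating word in the middle of a relator cannot be discarded. By Proposition \ref{prop:AK}, a valid form of this step would show that $AK(n)$ or $AK(n-1)$ is stably Andrews--Curtis trivial for every $n$.

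These examples do not contradict $(*)$, because twist-spun knots have standard Gluck twists \cite{Gor76}. They show that a proof of $(*)$ must either settle this case of the Andrews--Curtis problem or go beyond 1- and 2-handle moves on $\cP_{\pm1}$, as Gompf did for the Akbulut--Kirby handlebodies \cite{Gom91}.
\end{remark}

By Theorem \ref{thm:handles}, statement $(*)$ is equivalent to a positive answer to the following question for disks $D_1$ of undisking number one. For even $k$, the corresponding manifold is a ball by Remark \ref{rem:even}.

\begin{question}
Let $D_1$ and $D_2$ be ribbon disks for the same knot, where $D_1$ has two minima, and let $k$ be odd. Is the 5-manifold obtained from $E(D_2)\times I$ by attaching the 2-handle of Theorem \ref{thm:handles} along $\gamma_k$ always diffeomorphic to $B^5$?
\end{question}

\begin{thebibliography}{NaySch22}

\bibitem[AC65]{AC65} J. J. Andrews and M. L. Curtis, \emph{Free groups and handlebodies}, Proc. Amer. Math. Soc. 16 (1965), 192--195.

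\bibitem[AK85]{AK85} S. Akbulut and R. Kirby, \emph{A potential smooth counterexample in dimension 4 to the Poincar\'e conjecture, the Schoenflies conjecture, and the Andrews--Curtis conjecture}, Topology 24 (1985), 375--390.

\bibitem[FM26]{FM26} L. Fagan and J. McCammond, \emph{Fake surfaces for some potential Andrews--Curtis counterexamples}, arXiv:2611.31420.

\bibitem[Glu62]{Glu62} H. Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962), 308--333.

\bibitem[GNS25]{GNS} D. Gabai, P. Naylor and H. Schwartz, \emph{Doubles of Gluck twists: a five-dimensional approach}, Adv. Math. 480 (2025), 110455; arXiv:2307.06388.

\bibitem[Gom91]{Gom91} R. Gompf, \emph{Killing the Akbulut--Kirby 4-sphere, with relevance to the Andrews--Curtis and Schoenflies problems}, Topology 30 (1991), 97--115.

\bibitem[Gor76]{Gor76} C. McA. Gordon, \emph{Knots in the 4-sphere}, Comment. Math. Helv. 51 (1976), 585--596.

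\bibitem[GS99]{GS99} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[GST10]{GST10} R. Gompf, M. Scharlemann and A. Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. 14 (2010), 2305--2347.

\bibitem[Iwa88]{Iwa88} Z. Iwase, \emph{Dehn-surgery along a torus $T^2$-knot}, Pacific J. Math. 133 (1988), 289--299.

\bibitem[Liv82]{Liv82} C. Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. 29 (1982), 289--298.

\bibitem[NaySch22]{NaySch22} P. Naylor and H. Schwartz, \emph{Gluck twisting roll spun knots}, Algebr. Geom. Topol. 22 (2022), 973--990.

\bibitem[NS12]{NS12} D. Nash and A. Stipsicz, \emph{Gluck twist on a certain family of 2-knots}, Michigan Math. J. 61 (2012); arXiv:1103.5571.

\bibitem[Zee65]{Zee65} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

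\end{thebibliography}

\end{document}
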